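\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Tur\'an graphs and $H$-colorings of regular graphs\\ of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a graph $H$, possibly with loops, which $d$-regular graphs $G$ maximize $\hom(G,H)^{1/|V(G)|}$? Galvin conjectured that $K_{d,d}$ or $K_{d+1}$ always does. Sernau disproved this, leaving no conjectured list of maximizers. We show that for fixed $H$ and large $d$ the right list is that of the regular complete multipartite graphs, or Tur\'an graphs, of which $K_{d,d}$ and $K_{d+1}$ are the two extremes.

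Suppose that $H$ is not a complete looped graph and has a unique largest complete bipartite image. We prove that for all large $d$ divisible by a constant $D(H)$ the maximum is attained, and every connected maximizer is a Tur\'an graph whose shape can be read off from $H$. Every fixed number of parts occurs, and so do arbitrarily large fixed part sizes. For all other $H$ we determine asymptotically the amount by which the supremum exceeds its limit as $d\to\infty$, and show that Tur\'an graphs achieve it.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph, and let $H$ be a finite graph in which loops are allowed. An {\em $H$-coloring} of $G$ is a map $V(G)\to V(H)$ that sends edges to edges, and $\hom(G,H)$ is the number of such maps. Independent sets, proper colorings and Widom--Rowlinson configurations are all examples. We assume throughout that $H$ has no isolated vertices.

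The basic extremal problem is to maximize $\hom(G,H)^{1/|V(G)|}$ over $d$-regular $G$. Among bipartite $G$ the answer is $K_{d,d}$, by work of Kahn \cite{Kahn} and Galvin and Tetali \cite{GT}. Sah, Sawhney, Stoner and Zhao \cite{SSSZ} extended this to triangle-free $G$. Among all $G$, the answer is $K_{d,d}$ for independent sets \cite{Zhao1} and for proper colorings \cite{SSSZ}. It is $K_{d+1}$ for the Widom--Rowlinson model \cite{CPT} and for positive semidefinite $H$ \cite{SSSZ}. Further classes of $H$ are treated in \cite{CCPT,Sernau,Zhao2}.

Galvin \cite{Galvin} conjectured that for every $H$ and every $d$-regular $G$,
\begin{equation}\label{conj}
\hom(G,H)^{1/|V(G)|}\le\max\left\{\hom(K_{d,d},H)^{\frac1{2d}},\ \hom(K_{d+1},H)^{\frac1{d+1}}\right\}.
\end{equation}
Sernau \cite{Sernau} found counterexamples in which $H$ depends on $d$, and suggested that (\ref{conj}) might survive when $H$ is fixed and $d$ is large. Zhao's survey \cite[Section 2]{Zhao3} records this as a conjecture. It also asks whether the supremum is attained, and reports the speculation that maximizers have at most $2d$ vertices. As noted in \cite{SSSZ}, there has been no conjecture for the set of possible maximizers.

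We study the case of fixed $H$ and large $d$. Following \cite{Galvin}, a {\em complete bipartite image} is an ordered pair $(X,Y)$ of nonempty subsets of $V(H)$ with every vertex of $X$ adjacent to every vertex of $Y$. Let $\eta=\eta(H)$ be the largest value of $|X||Y|$, and let $m(H)$ be the number of pairs attaining it. Define the {\em excess} of $G$, and its supremum, by
$$
\xi(G)=\frac{\log\hom(G,H)}{|V(G)|}-\frac12\log\eta,\qquad \xi_d=\sup\{\xi(G): G\mbox{ is $d$-regular}\}.
$$
Galvin proved that $0\le\xi_d\le(\log m(H))/d+O(d^{-2})$. The excess of a graph is a weighted average of the excesses of its components, so it is enough to consider connected $G$.

Write $T_{t,s}$ for the complete multipartite graph with $t\ge2$ parts of size $s$, and call it a {\em Tur\'an graph}. It has degree $d=(t-1)s$ and $d+s\le 2d$ vertices. The case $t=2$ is $K_{d,d}$, and the case $s=1$ is $K_{d+1}$. Our main result is exact.

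\begin{thm}\label{exact}
Suppose that $m(H)=1$ and that $H$ is not a complete looped graph. There is an integer $D=D(H)$ such that, for all sufficiently large $d$ divisible by $D$, the supremum of $\hom(G,H)^{1/|V(G)|}$ over $d$-regular $G$ is attained, and every connected maximizer is a Tur\'an graph.
\end{thm}

Theorem \ref{explicit} below specifies $D$, the shape of the maximizers and the asymptotic value of $\xi_d$, which is exponentially small. Examples in Section \ref{sec-compare} show that the intermediate Tur\'an graphs are needed, so that (\ref{conj}) requires amending even for fixed $H$. They also show that the divisibility condition cannot be dropped.

For arbitrary $H$ we obtain the following. Let $n_0(H)$ be the number of complete bipartite images of size $\eta$ that have the form $(X,X)$.

\begin{thm}\label{all}
For every $H$ there is an integer $D$ such that, as $d\to\infty$ through multiples of $D$,
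$$
\xi_d=(1+o(1))\max\{\xi(T): T\mbox{ is a $d$-regular Tur\'an graph}\}.
$$
If $m(H)\ge2$ then we may take $D=1$, and $\xi_d=(1+o(1))\,d^{-1}\log\max\{\sqrt{m(H)},\,n_0(H)\}$.
\end{thm}

These statements have two limitations. When $m(H)\ge2$ we prove only asymptotic optimality. When $m(H)=1$ and $D\nmid d$ we determine $\xi_d$ only up to a constant factor.

The proof of Theorem \ref{exact} starts with a container algorithm in the tradition of Kleitman and Winston \cite{KW} and Sapozhenko \cite{Sap}. This leads to an optimization over subsets of $V(H)$, similar in spirit to the one used for the Linial--Wilf problem in \cite{LPS,MN}. We solve it with a weighted form of the random ordering proof of the Caro--Wei bound (see \cite{AS}), and this is where Tur\'an graphs enter. Theorem \ref{all} refines the entropy argument of \cite{Galvin,MT}. The description of a typical coloring by local dominant pairs follows ideas from \cite{EG,PS}.

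In Section \ref{sec-compare} we compare Tur\'an graphs with one another. Section \ref{sec-cont} constructs the containers and finds their shapes. Theorems \ref{exact} and \ref{all} are proved in Sections \ref{sec-exact} and \ref{sec-all}. Logarithms are natural, $q=|V(H)|$ and $n=|V(G)|$. Implicit constants may depend on $H$ and on parameters declared to be fixed. For $X\subseteq V(H)$ we write $X^*$ for the set of vertices adjacent to all of $X$.

\section{Comparing Tur\'an graphs}\label{sec-compare}

In Sections \ref{sec-compare}--\ref{sec-exact}, $H$ is as in Theorem \ref{exact}. By symmetry its unique largest complete bipartite image has the form $(A,A)$. Put $a=|A|$, and note that $A^*=A$.

A {\em type} is a nonempty set $X\subseteq V(H)$, and its {\em cost} is $\ell(X)=\log(a/|X|)$. Types $X$ and $Y$ are {\em joined} if $Y\subseteq X^*$. A type is {\em looped} if it is joined to itself, and {\em outer} if it is not contained in $A$. No outer type is joined to $A$. There is $\gamma>0$ such that
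\begin{equation}\label{gap}
\ell(X)+\ell(Y)\ge\gamma\quad\mbox{whenever $X$ and $Y$ are joined and not both equal to $A$.}
\end{equation}
For $t\ge2$, a {\em $t$-frame} is a sequence $(X_1,\dots,X_t)$ of pairwise joined types, with repetition allowed, at least one of which is outer. Set
$$
\kappa=\inf\frac{\ell(X_1)+\dots+\ell(X_t)}{t-1},
$$
where the infimum is over all frames. By (\ref{gap}), $\kappa\ge\gamma/2$. Define the {\em gain} of $X$ to be $g(X)=\kappa-\ell(X)$. Then every frame satisfies
\begin{equation}\label{frame}
g(X_1)+\dots+g(X_t)\le\kappa .
\end{equation}
Call the frame {\em tight} if equality holds, and let $N_t$ be the number of tight $t$-frames. We use three facts repeatedly.
\begin{itemize}
\item[(F1)] In a tight frame, $X_i=\bigcap_{j\ne i}X_j^*$. Otherwise we could enlarge $X_i$.
\item[(F2)] An outer looped type $X$ has $\ell(X)\ge\kappa$. To see this, apply (\ref{frame}) to $(X,\dots,X)$ and let $t\to\infty$. If $\ell(X)=\kappa$ we call $X$ a {\em core}.
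\item[(F3)] If $Y\subseteq A$ is joined to an outer type $X$, then $\ell(Y)\ge\kappa+c_0$, where $c_0=\log(1+1/a)$. To see this, use the frame $(X\cup A,Y)$.
\end{itemize}
There is always a tight frame or a core. Indeed, if no frame is tight then $\kappa$ is approached by frames with $t\to\infty$. All but boundedly many of their entries are repeated, and hence looped, so (F2) and (F3) give a core.

All cores have the same size $a_1=ae^{-\kappa}$. For a core $\Psi$ put $R_\Psi=\Psi^*\setminus\Psi$. By (F2), $R_\Psi$ has no looped vertex, and so it is disjoint from $A$. Let $\omega$ be the largest order of a clique in any $H[R_\Psi]$, with $\omega=0$ if there is no core or if every $R_\Psi$ is empty.

If $\omega=0$ then $N_t=0$ for $t>2^q$. For a repeated entry $\Psi$ of a tight frame has gain at least $0$, since one copy can be deleted. It is therefore a core. Then all entries lie in $\Psi^*=\Psi$ and have gain at most $0$, which contradicts tightness.

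For a graph $\Gamma$ define
$$
Z_\Psi(\Gamma)=\sum_{Y\subseteq V(\Gamma)}\hom(\Gamma[Y],H[R_\Psi])\,a_1^{-|Y|},\qquad Z(\Gamma)=\sum_{{\rm cores}\ \Psi}Z_\Psi(\Gamma).
$$
Thus $a_1^{|V(\Gamma)|}Z_\Psi(\Gamma)$ counts the $H$-colorings of $\Gamma$ with all colors in $\Psi^*$. For $s\ge1$ define
$$
\tau(s)=\frac{e^{-\kappa s}}{\omega!\,s^\omega}\sum_{\Psi}\ \sum_{r_1,\dots,r_\omega=1}^s \hom(K_{r_1,\dots,r_\omega},H[R_\Psi])\prod_{i=1}^\omega\binom s{r_i}a_1^{-r_i},
$$
where the inner sum is $1$ if $\omega=0$. If $\omega\ge1$ and $B_1,\dots,B_\omega\subseteq R_\Psi$ are pairwise joined, then (\ref{frame}) applied to $(\Psi\cup B_1,\dots,\Psi\cup B_\omega,\Psi)$ gives $\prod_i(1+|B_i|/a_1)\le e^\kappa$. So the inner sum is $O(e^{\kappa s})$. Hence $\tau(s)\to0$ in all cases, and $\tau^*=\max_s\tau(s)$ exists.

Say that $\Gamma$ has {\em width at most $x$} if each vertex is non-adjacent to at most $x$ vertices, itself included.

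\begin{lemma}\label{bounded}
Fix $s\ge1$, and let $\Gamma$ have width at most $s$ and at most $d+s$ vertices.
\begin{itemize}
\item[(i)] $Z(\Gamma)\le(\tau(s)+o(1))e^{\kappa s}d^\omega$, with equality if $\Gamma$ is a $d$-regular Tur\'an graph $T$ with parts of size $s$.
\item[(ii)] The sets $Y$ that meet a given set of $\beta d$ vertices contribute $O(\beta d^\omega)$ to $Z(\Gamma)$.
\item[(iii)] If $\omega\ge1$, $s\mid d$, and $\Gamma\not\cong T$ is $d$-regular on $d+s$ vertices, then $Z(\Gamma)\le Z(T)-\Omega(d^{\omega-1})$.
\end{itemize}
\end{lemma}

\pf The case $\omega=0$ is immediate, so let $\omega\ge1$. If $Y$ contributes, then $\Gamma[Y]$ has clique number at most $\omega$. So $|Y|\le\omega s$, and the complement $\bar\Gamma[Y]$ has at most $\omega$ components. This gives (ii), and shows that sets with fewer than $\omega$ components contribute $O(d^{\omega-1})$. If there are exactly $\omega$ components then each is a clique of $\bar\Gamma$. The number $k_r$ of $r$-cliques in $\bar\Gamma$ is at most $\frac{d+s}{s}\binom sr$, with equality for $T$. This gives (i).

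For (iii), let $U$ be the union of the components of $\bar\Gamma$ other than $K_s$, and let $u=|U|>0$. We obtain $\bar T$ by replacing $\bar\Gamma[U]$ with copies of $K_s$. Sets $Y$ that miss $U$ contribute equally to $Z(\Gamma)$ and $Z(T)$. Among sets that meet $U$, those with fewer than $\omega$ components contribute $O(ud^{\omega-2})$. The rest correspond to $\omega$-tuples of disjoint, mutually non-adjacent cliques of the complement, with at least one clique in $U$. Counting all $\omega$-tuples of cliques with at least one in $U$ instead changes the total by $O(ud^{\omega-2})$. Now no $k_r$ is larger for $\Gamma$ than for $T$, and $k_s$ is smaller by $u/s$. The size vector $(s,1,\dots,1)$ has positive weight for some core. Hence $Z(T)-Z(\Gamma)=\Omega(ud^{\omega-1})$. \qed

\medskip

We can now bound the excess of a Tur\'an graph $T=T_{t,s}$ from below. It has $a^n$ colorings with all colors in $A$. For each tight $t$-frame, add the colorings that map the $i$th part onto $X_i$ for every $i$. For fixed $t$ this gives
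\begin{equation}\label{lowt}
\xi(T)\ge\left((1-1/t)N_t-o(1)\right)d^{-1}e^{-\kappa d}.
\end{equation}
Alternatively, for each core $\Psi$, add the colorings into $\Psi^*$ that use every color of $\Psi$. For fixed $s$ this gives
\begin{equation}\label{lows}
\xi(T)\ge(1-e^{-\Omega(d)})\,e^{-\kappa n}Z(T)/n=(\tau(s)+o(1))\,d^{\omega-1}e^{-\kappa d}.
\end{equation}
Accordingly, define
$$
C(H)=\begin{cases}\tau^*&\mbox{if }\omega\ge1,\\ \max\{\tau^*,\ \max_t(1-1/t)N_t\}&\mbox{if }\omega=0,\end{cases}
\qquad B(d)=C(H)\,d^{\omega-1}e^{-\kappa d}.
$$
Call a part size $s$ {\em optimal} if $\tau(s)=C(H)$. Call a number of parts $t$ {\em optimal} if $\omega=0$ and $(1-1/t)N_t=C(H)$. Let $D$ be the least common multiple of the optimal $s$ and of the numbers $t-1$ with $t$ optimal. Here is the precise form of Theorem \ref{exact}.

\begin{thm}\label{explicit}
For all large $d$ we have $\Omega(B(d))\le\xi_d\le(1+o(1))B(d)$. If also $D\mid d$, then $\xi_d=(1+o(1))B(d)$, the supremum is attained, and every connected maximizer is a Tur\'an graph with an optimal part size or an optimal number of parts.
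\end{thm}

In particular, if nothing is optimal apart from $s=1$ or $t=2$, then $D=1$ and (\ref{conj}) holds for all large $d$. If neither $s=1$ nor $t=2$ is optimal, then (\ref{conj}) fails for all large multiples of $D$.

We give two families of examples. First, let $H$ be the disjoint union of a complete looped graph on $a$ vertices and a loopless $K_t$. There are no cores. If $a$ is large in terms of $t$, the only tight frames consist of the $t$ singletons of $K_t$. So $T_{t,d/(t-1)}$ is the unique connected maximizer for large $d$ divisible by $t-1$.

For $t=3$ it is enough to take $a=5$, and then $B(d)=4d^{-1}5^{-3d/2}$. When $d$ is odd, the only $3$-colorable Tur\'an graph is $K_{d,d}$, whose excess is $O((2/25)^d)=o(B(d))$. So for large odd $d$ no Tur\'an graph is a maximizer.

Second, let $F$ be the bipartite graph on two copies of ${\mathbb F}_2^r\setminus\{0\}$ in which $x$ and $y$ are adjacent when $x\cdot y=1$. By Lindsey's lemma its complete bipartite subgraphs have at most $2^r$ edges. Add a looped vertex $z$ adjacent to all of $F$, and form $H$ by taking the disjoint union with a complete looped graph on $a=2^{r+2}$ vertices. Every frame has $\prod|X_i|\le a$. So $\kappa=\log a$, the only core is $\{z\}$, and $\omega=2$. For fixed $s$ we have $\hom(K_{s,s},F)=\Theta(4^{rs})$ as $r\to\infty$, and so $\tau(s)=\Theta(2^{rs})$. The optimal part sizes therefore tend to infinity with $r$.

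\section{Containers and their shapes}\label{sec-cont}

Let $G$ be $d$-regular. The {\em weight} of a set of colorings of $G$ is its size divided by $a^n$. The {\em outer set} of a coloring $f$ is $\{v:f(v)\notin A\}$. Call a vertex set {\em $j$-linked} if it is connected in the $j$th power of $G$. Let ${\cal F}$ be the set of $H$-colorings whose outer set is nonempty and $2$-linked.

Let $w(S)$ be the weight of the $H$-colorings with outer set $S$. Since $A$ is looped, $w(S)$ is the product of the weights of the $2$-linked components of $S$. Hence
\begin{equation}\label{polymer}
n\,\xi(G)=\log\sum_Sw(S)\le{\rm weight}({\cal F}).
\end{equation}

An {\em assignment} $\phi$ gives a type to each vertex of $G$. It {\em contains} $f$ if $f(v)\in\phi(v)$ for all $v$, and its cost is $\ell(\phi)=\sum_v\ell(\phi(v))$. A {\em conflict} is an edge whose ends have types that are not joined. Put $c_1=-\log(1-q^{-2})$. If the conflicts include a matching of size $\nu$, then the $H$-colorings contained in $\phi$ have weight at most
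\begin{equation}\label{volume}
\exp\{-\ell(\phi)-c_1\nu\}.
\end{equation}

\begin{lemma}\label{containers}
For large $d$ there is a family of assignments, called containers, such that the members of ${\cal F}$ lying in no container have weight at most $nd^{-3}e^{-\kappa d}$, and every container $\phi$ has the following properties.
\begin{itemize}
\item[(C1)] $\ell(\phi)\le\kappa d+d^{2/3}$.
\item[(C2)] Some vertex has an outer type, and $O(d)$ vertices have a type other than $A$.
\item[(C3)] Each vertex lies in at most $(q+1)\sqrt d$ conflicts.
\end{itemize}
\end{lemma}

\pf Let $f\in{\cal F}$ have outer set $S$. Begin with $T_1$ consisting of one vertex of $S$. While some vertex of $S$ has more than $\sqrt d$ neighbors outside $N(T_1)$, add it to $T_1$. At the end put $F=N(T_1)$ and $k=|F|\ge d$, so that $|T_1|\le k/\sqrt d$. Let $\bar S$ be the set of vertices with at most $\sqrt d$ neighbors outside $F$. Then $S\subseteq\bar S$ and $|\bar S|\le2k$. Put $U=F\cup\bar S$.

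Now set $T=T_1$. Give each vertex $u$ a list $L(u)$, equal to $V(H)$ if $u\in\bar S$ and to $A$ otherwise. For $u\in U$, delete from $L(u)$ every color that is non-adjacent to $f(v)$ for some $v\in T\cap N(u)$. Say that a color $x$ is {\em blocked} at $v$ if $L(u)\not\subseteq\{x\}^*$ for more than $\sqrt d$ neighbors $u\in U$ of $v$. While $f(v)$ is blocked at $v$ for some $v$, add $v$ to $T$ and update the lists. Each step shortens more than $\sqrt d$ of the at most $3k$ lists on $U$, so we finish with $|T|=O(k/\sqrt d)$. Let $\phi(v)$ be the set of colors in $L(v)$ that are not blocked at $v$. Then $\phi$ contains $f$.

The assignment $\phi$ is determined by $T_1$, $T$ and $f|_T$. Every vertex of $\bar S$ is within distance $2$ of $T_1$, so $T$ is $6$-linked. In a graph of maximum degree $\Delta$, a vertex lies in at most $(e\Delta)^j$ connected sets of size $j$. So for each $k$ there are at most $n\exp\{O(k\log d/\sqrt d)\}$ possibilities for $\phi$.

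A vertex $v$ has at most $q\sqrt d$ conflicts with vertices of $U$. Every conflict meets $\bar S$, so $v$ can have a conflict with a vertex outside $U$ only if $v\in\bar S$. In that case $v$ has at most $\sqrt d$ neighbors outside $U$. This proves (C3), and shows that there are $O(k\sqrt d)$ conflicts in all.

No vertex of $F$ has type $A$, since its list lies in $\{x\}^*$ for some $x\notin A$. So (\ref{gap}) gives
$$
\ell(\phi)=\frac1d\sum_{uv\in E(G)}\big(\ell(\phi(u))+\ell(\phi(v))\big)\ge\frac{\gamma k}2-O(k/\sqrt d)\ge\frac{\gamma k}3 .
$$
Discard the $\phi$ with $k>Kd$, where $K$ is a large constant, and then those that violate (C1). By (\ref{volume}) the weight lost is at most $nd^{-3}e^{-\kappa d}$. In the remaining $\phi$, at most $2Kd$ vertices have outer types. Proper subsets of $A$ have positive cost, so (C2) follows from (C1). \qed

\medskip

In what follows, $o(d)$ terms are uniform over all $G$ and all containers.

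\begin{lemma}\label{shapes}
For each fixed $\eps_1>0$ there is $\zeta>0$ such that, for large $d$, every container $\phi$ is of one of the following two kinds.

\smallskip\noindent
{\em Clique-like:} for some core $\Psi$, the set $Q=\phi^{-1}(\Psi)$ satisfies $\big||Q|-d\big|\le\eps_1d$, and at most $\eps_1d$ vertices outside $Q$ have a type other than $A$.

\smallskip\noindent
{\em Multipartite:} there are a tight frame $(X_1,\dots,X_t)$ of distinct types and sets $V_i\subseteq\phi^{-1}(X_i)$ with $|V_i|\ge\zeta d$, whose union $C$ we call the cluster, satisfying (a)--(d).
\begin{itemize}
\item[(a)] All but $o(d)$ vertices outside $C$ have type $A$.
\item[(b)] Each $v\in V_i$ is adjacent to all but $o(d)$ vertices of $C\setminus V_i$, and has $o(d)$ neighbors outside $C$. If $i<t$ then $v$ has $o(d)$ neighbors in $V_i$.
\item[(c)] Either $t=2$ and $\ell(X_1)<0$, or else all the $X_i$ are outer, $g(X_i)>0$ for $i<t$, and $g(X_t)\ge0$.
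\item[(d)] If $\omega=0$ then every $|V_i|=(1+o(1))d/(t-1)$, and in the second alternative of (c) no $X_i$ is looped.
\end{itemize}
\end{lemma}

\pf Take any sequence of containers with $d\to\infty$. After passing to a subsequence, we may assume that the set $\Sigma$ of types used is constant and that the following limits exist. For $X\neq A$ let $\mu_X=\lim|\phi^{-1}(X)|/d$. For $X\ne A$ and any $Y$, let $e_{XY}$ be the limit of $d^{-2}$ times the number of ordered adjacent pairs with types $X$ and $Y$.

By (C1)--(C3), $e_{XY}=0$ unless $X$ and $Y$ are joined, and
$$
\sum_X\mu_X\ell(X)\le\kappa,\qquad \sum_Ye_{XY}=\mu_X,\qquad e_{XY}=e_{YX}\le\mu_X\mu_Y\ \ (Y\ne A).
$$
Moreover $\Sigma$ contains an outer type, and the total mass joined to any outer $X\in\Sigma$ is at least $1$. We show that $\sum\mu_X\ell(X)\ge\kappa$, and examine the case of equality.

\smallskip
{\em Case 1: the set ${\cal Q}$ of types in $\Sigma$ with negative cost is nonempty.} These types are outer. Let ${\cal N}$ be the set of types joined to some member of ${\cal Q}$. Each has cost greater than $\kappa$, by (\ref{frame}). Then
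$$
\sum_X\mu_X\ell(X)\ge\sum_{X\in{\cal Q},\,Y\in{\cal N}}e_{XY}(\ell(X)+\ell(Y))+\sum_{Y\in{\cal N}}\Big(\mu_Y-\sum_{X\in{\cal Q}}e_{XY}\Big)\ell(Y)\ge\kappa\mu({\cal N})\ge\kappa .
$$
Equality forces $\mu({\cal N})=\mu({\cal Q})=1$ and $e_{XY}=\mu_X\mu_Y$ for $X\in{\cal Q}$, $Y\in{\cal N}$. It also forces $(X,Y)$ to be tight whenever both masses are positive. By (F1), the mass of ${\cal Q}$ lies on a single type $X_1$, and that of ${\cal N}$ on a single type $X_2$.

Any further type of positive mass would have cost $0$, and so would be outer. Its edges would go to types of cost at least $\kappa$, hence to $X_2$. But all edges from $X_2$ go to $X_1$, so there is no further type.

\smallskip
{\em Case 2: all types in $\Sigma$ have nonnegative cost.} Let ${\cal G}$ consist of the types in $\Sigma$ that are outer or are joined to an outer type in $\Sigma$. Write $\mu({\cal G})=1+x$, so that $x\ge0$. Let ${\cal P}$ consist of the types in ${\cal G}$ with positive mass and positive gain. By (F2) and (F3), these are outer and not looped. For $X\in{\cal P}$, let $m_X$ be the total mass of the types in ${\cal P}$ that are not joined to $X$. Then $\mu_X\le m_X\le x$.

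Order ${\cal P}$ by independent exponential clocks with rates $\mu_X$. Let ${\cal K}$ consist of those $X$ that precede every other type of ${\cal P}$ not joined to $X$. The members of ${\cal K}$ are pairwise joined, so their gains sum to at most $\kappa$. (If $|{\cal K}|=1$,, this holds because costs are nonnegative.) Also $\Pr(X\in{\cal K})=\mu_X/m_X$. Therefore $\sum_{\cal P}\mu_Xg(X)\le\kappa x$, and
$$
\sum_X\mu_X\ell(X)\ge\kappa(1+x)-\sum_{X\in{\cal P}}\mu_Xg(X)\ge\kappa .
$$
In the case of equality, all the mass lies on ${\cal P}$ and on a set ${\cal Z}\subseteq{\cal G}$ of types of gain $0$ and positive mass. These are outer by (F3).

If ${\cal P}$ is empty then $x=0$, so the types in ${\cal Z}$ are looped and pairwise joined. Applying (F2) to their union shows that ${\cal Z}$ is a single core of mass $1$.

If ${\cal P}$ is not empty, equality means that $m_X=x$ for all $X\in{\cal P}$, and that the gains in ${\cal K}$ sum to $\kappa$ for every ordering. So each $X\in{\cal P}$ is joined to all of ${\cal Z}$, and to a total mass of exactly $1$. Hence $e_{XY}=\mu_X\mu_Y$ for every $Y$ joined to $X$.

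Not being joined is an equivalence relation on ${\cal P}$. For suppose that $X$ is joined to $X''$, while $X'$ is joined to neither. In an ordering that begins $X,X',X''$, we could add $X''$ to ${\cal K}$ and violate (\ref{frame}). So ${\cal P}$ splits into classes of mass $x$. Every transversal of the classes, together with a member of ${\cal Z}$ if there is one, is a tight frame. By (F1), each class is a single type and $|{\cal Z}|\le1$.

We thus have a tight frame $(X_1,\dots,X_t)$ with masses $x,\dots,x,y$, where $(t-2)x+y=1$ and ${\cal Z}\subseteq\{X_t\}$. Counting edges at $X_t$ gives $(t-1)x\le1$, that is, $y\ge x$. Equality holds unless $X_t$ is looped, in which case $X_t$ is a core. If $X_t$ is a core then $X_1\subseteq X_t^*$ and $|X_1|>|X_t|$, so $\omega\ge1$.

\smallskip
Now $t\le2^q$. So if the limit is a single core, or if $x<2^{-q-1}\eps_1$, then the containers are eventually clique-like. Otherwise they are eventually multipartite, with $\zeta=2^{-q-2}\eps_1$. Here $V_i$ is obtained from $\phi^{-1}(X_i)$ by deleting $o(d)$ vertices with atypical neighborhoods. Property (b) then follows by counting degrees. When $X_t$ is a core we also use (C3), which bounds the number of type $A$ neighbors of a vertex of $V_t$. The sequence was arbitrary, so the lemma follows. \qed

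\section{Proof of Theorems \ref{exact} and \ref{explicit}}\label{sec-exact}

We group similar containers together and bound the total weight of each group. The bounds must be accurate enough to detect a single misplaced edge.

\begin{lemma}\label{multi}
Let $\phi_0$ be a multipartite container with $t$ parts. Consider the $H$-colorings that lie in containers agreeing with $\phi_0$ at all but $o(d)$ vertices.
\begin{itemize}
\item[(i)] Their weight is at most $e^{-\kappa d}$.
\item[(ii)] If $\omega=0$, and $G$ is connected and is not a Tur\'an graph with $t$ parts, then their weight is at most $(1-c_2)e^{-\kappa d}$, where $c_2>0$ depends only on $H$.
\end{itemize}
The $H$-colorings in all multipartite containers have total weight $O(nd^{-1}e^{-\kappa d})$.
\end{lemma}

\pf Fix $\eps>0$, small in terms of $\zeta$. For each vertex $v$, let $\Lambda(v)$ be the intersection of the sets $X^*$ over those $X\in\{X_1,\dots,X_t,A\}$ that occur as $\phi_0$-types on at least $\eps d$ neighbors of $v$. By (C3), every container $\phi$ under consideration has $\phi(v)\subseteq\Lambda(v)$ for all $v$. So $\Lambda$ contains all the colorings to be counted.

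By (F1), (a) and (b), $\Lambda$ agrees with $\phi_0$ on $C$ and at all but $o(d)$ other vertices. Put $U_i=\Lambda^{-1}(X_i)$. Each vertex lies in at most $(t+2)\eps d$ conflicts of $\Lambda$. So if $\Lambda$ has $E$ conflicts, they include a matching of size $\nu\ge E/(2(t+2)\eps d)$.

Let $W_i$ be the set of $w$ such that $\Lambda(w)$ is joined to $X_i$. Every edge at $U_i$ either goes to $W_i$ or is a conflict, so
\begin{equation}\label{Wi}
|W_i|\ge d-2E/|U_i| .
\end{equation}
We claim that $\ell(\Lambda)\ge\kappa d-O(E/d)$, with a constant independent of $\eps$.

Suppose first that $t=2$ and $\ell(X_1)<0$. Each $\Lambda(w)$ is an intersection of some of $X_1$, $X_2$ and $A$. So only the vertices of $U_1$ have negative cost, and the vertices of $W_1$ have cost at least $\ell(X_2)$. Therefore
\begin{equation}\label{neg}
\ell(\Lambda)\ge\kappa|W_1|+|\ell(X_1)|\,(|W_1|-|U_1|).
\end{equation}
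Counting edges also gives $|W_1|\ge|U_1|-2E/d$. With (\ref{Wi}), this proves the claim.

In the other alternative of (c), let $P=\{i:g(X_i)>0\}$ and $I(w)=\{i\in P:w\in W_i\}$. Then
\begin{equation}\label{dual}
\ell(\Lambda(w))\ge\sum_{i\in I(w)}g(X_i)\qquad\mbox{for every vertex $w$.}
\end{equation}
If $I(w)\ne\emptyset$, this is (\ref{frame}) for the frame formed by $\Lambda(w)$ and the $X_i$ with $i\in I(w)$. If $I(w)=\emptyset$, then $\Lambda(w)$ is joined to $A$ or to an outer type of cost $\kappa$, so its cost is nonnegative. Summing over $w$ gives $\ell(\Lambda)\ge\sum_{i\in P}g(X_i)|W_i|$. Since $\sum_{i\in P}g(X_i)=\kappa$, the claim follows from (\ref{Wi}).

For small $\eps$, (\ref{volume}) now bounds the weight by $\exp\{-\kappa d-c_1\nu/2\}$. This proves (i), and also (ii) unless $E=0$.

So let $\omega=0$ and $E=0$. The inequalities above involve only integers and a finite set of costs. Hence either $\ell(\Lambda)$ exceeds $\kappa d$ by a constant depending only on $H$, or all of them are equalities. We show that in the latter case $G$ is a Tur\'an graph. In (\ref{neg}), equality gives $|W_1|=|U_1|=d$, and so $G=K_{d,d}$.

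In the other alternative, equality in (\ref{Wi}) says that $U_i$ is completely adjacent to $W_i$ for each $i\in P$. Let $\Lambda(w)\ne A$. Equality in (\ref{dual}) and (F3) show that $\Lambda(w)$ is outer. So $w$ has no neighbor of type $A$, and by (d) it has neighbors in at least $t-1$ of the sets $U_j$. We choose an index $k$ as follows.
\begin{itemize}
\item If $I(w)\ne P$, choose $k\in P\setminus I(w)$. Then $w$ has no neighbor in $U_k$.
\item If $I(w)=P$, then $w$ is completely adjacent to every $U_i$ with $i\in P$. Its degree is only $d$, so $t\notin P$, and we take $k=t$.
\end{itemize}
In either case $w$ has neighbors in every $U_j$ with $j\ne k$, and $I(w)=P\setminus\{k\}$. So $\Lambda(w)\subseteq X_k$ by (F1), and $\ell(\Lambda(w))=\kappa-g(X_k)=\ell(X_k)$. Thus $w\in U_k$.

It follows that no edge leaves $\bigcup_jU_j$, which is therefore all of $G$. Each $U_j$ is independent by (d), and at most one index lies outside $P$. So $G$ is complete $t$-partite. This proves (ii).

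Finally, a cluster contains $\Omega(d^t)$ cliques $(v_1,\dots,v_t)$ with $v_i\in V_i$, while $G$ has at most $nd^{t-1}$ ordered $t$-cliques. Any one such clique determines the parts up to $o(d)$ vertices, because $C\approx N(v_1)\cup N(v_t)$ and $V_i\approx C\setminus N(v_i)$ for $i<t$. For each frame, choose a maximal family of containers no two of which share such a clique. It has $O(n/d)$ members, and every container with that frame agrees with some member at all but $o(d)$ vertices. Now apply (i). \qed

\medskip

For clique-like containers we need a bound on $Z$ when the width is unbounded. The next proof obtains it by applying Lemma \ref{multi} to an auxiliary graph whose degree is comparable to the width.

\begin{lemma}\label{wide}
If $\Gamma$ has at most $2d$ vertices and width at most $x$, where $x\ge1$, then $Z(\Gamma)=O(x^{-1/2}e^{\kappa x}d^\omega)$.
\end{lemma}

\pf We may assume that $\omega\ge1$. We first show that
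\begin{equation}\label{small}
Z_\Psi(\Gamma)=O(e^{\kappa x})\qquad\mbox{if }|V(\Gamma)|\le\omega x .
\end{equation}
This is trivial for bounded $x$. For large $x$, let $k\in\{x,x+1\}$ be even. We extend $\bar\Gamma$ to a $k$-regular graph by adding $(\omega+4)(x+2)$ new vertices. First raise every old degree to $k$, using edges to new vertices taken in cyclic order. The degrees still needed at the new vertices differ by at most $1$ and have even sum, so they are realized by a graph on those vertices.

Let $G'$ be the complement of the result. It has $n'=O(x)$ vertices and is $d'$-regular, with $d'=n'-k-1\ge4n'/5$. On $V(\Gamma)$ it agrees with $\Gamma$, so $Z_\Psi(\Gamma)\le Z_\Psi(G')$.

For a small enough constant $\eps_1$, the graph $G'$ has no clique-like container. Indeed, by (C3) only $O(\eps_1d'^2)$ edges would leave $Q$. But the number of vertices outside $Q$ would lie between $\Omega(d')$ and $d'/2$, so $\Omega(d'^2)$ edges would have to leave $Q$. Since $G'$ has diameter $2$, all its vertex sets are $2$-linked. Lemmas \ref{containers}, \ref{shapes} and \ref{multi} therefore give
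$$
e^{-\kappa n'}(Z_\Psi(G')-1)\le{\rm weight}({\cal F})=O(e^{-\kappa d'}),
$$
and (\ref{small}) follows.

Now consider a general $\Gamma$ and a nonempty set $Y$ that contributes to $Z_\Psi(\Gamma)$. Each $v_1\in Y$ lies in a maximal clique $(v_1,\dots,v_j)$ of $\Gamma[Y]$, with $j\le\omega$. The set $Y$ consists of non-neighbors of $v_1,\dots,v_j$, and there are at most $\omega x$ of these. Sum (\ref{small}) over the $O(d^\omega)$ possible sequences $(v_1,\dots,v_j)$. This counts each $Y$ at least $|Y|$ times, so the sets with $|Y|\ge\sqrt x$ contribute $O(x^{-1/2}e^{\kappa x}d^\omega)$. The smaller sets contribute $O(d^\omega(1+q\omega x)^{\sqrt x})$, which satisfies the same bound. \qed

\begin{lemma}\label{clique}
There is $c_3>0$, depending only on $H$, with the following property for all small enough $\eps_1$ and all large $d$. Let $G$ be connected, and let $Q$ be the set belonging to a clique-like container. Consider the $H$-colorings in clique-like containers whose sets meet $Q$. Either their weight is at most $(1-c_3)\tau^*d^\omega e^{-\kappa d}$, or else $n\le(1+O(\eps_1))d$ and their weight is at most $e^{-\kappa n}Z(G)$.
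\end{lemma}

\pf Let $\eps$ be a small constant, to be chosen, and let $\eps_1$ be much smaller than $\eps$. By (C3), the set of a clique-like container differs in $O(\eps_1d)$ vertices from the neighborhood of each of its members. So any such set that meets $Q$ differs from $Q$ in $O(\eps_1d)$ vertices.

Partition $V(G)$ as follows. Let $V_{\rm in}$ consist of the vertices with more than $(1-\eps)d$ neighbors in $Q$, let $V_{\rm out}$ consist of those with fewer than $\eps d$, and let $J$ be the rest. Then $Q\subseteq V_{\rm in}$ and $|V_{\rm in}\setminus Q|=O(\eps_1d)$. By (C3), a container under consideration, with core $\Psi$, has
$$
\phi(v)\subseteq\Psi^*\ \mbox{on }V_{\rm in},\qquad \phi(v)\subseteq A\cap\Psi^*\ \mbox{on }J,\qquad \phi(v)\subseteq A\ \mbox{on }V_{\rm out}.
$$
Call an edge between $V_{\rm in}$ and $V_{\rm out}$ a {\em link}, and let $\nu$ be the largest size of a matching of links. Each vertex lies in at most $2\eps d$ links. So by K\H{o}nig's theorem there are at most $2\eps\nu d$ links. If $\nu=|J|=0$ then $V_{\rm in}=V(G)$, and the second alternative holds. Assume from now on that $\nu+|J|\ge1$.

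Fix the set $Y\subseteq V_{\rm in}$ of vertices colored from $R_\Psi$, together with its colors. Let $h(Y)$ be the largest number of links at a vertex of $Y$, with $h(\emptyset)=0$, and write $h=h(Y)$. Color $V_{\rm in}\setminus Y$ uniformly from $\Psi$, and $V_{\rm out}$ uniformly from $A$.

By (F3), the $h$ links at one vertex of $Y$ are all mapped to edges with probability at most $e^{-(\kappa+c_0)h}$. At least $\nu-h$ links of a maximum matching are disjoint from these. Each of them is independently mapped to an edge with probability at most $e^{-c_1}$. So all links are mapped to edges with probability at most $e^{-\kappa h-c(h+\nu)}$, where $c=\min\{c_0,c_1\}/2$. By (F3) again, each vertex of $J$ contributes a factor of at most $e^{-\kappa-c_0}$ to the weight.

Put $x_0=|V_{\rm in}|+|J|-d$. The total weight is then at most
\begin{equation}\label{sumh}
e^{-\kappa d}\,e^{-c(|J|+\nu)}\sum_{h\ge0}e^{-ch}z_h ,
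\end{equation}
where $z_h$ is $e^{-\kappa(x_0+h)}$ times the contribution to $Z(G[V_{\rm in}])$ from the sets $Y$ with $h(Y)=h$.

The vertices of $V_{\rm in}$ that lie in at most $h$ links induce a graph of width at most $x=x_0+h$, on at most $d+x$ vertices. If $x\le0$ this graph is empty, and only $Y=\emptyset$ can contribute. If $x\ge1$, then Lemmas \ref{bounded} and \ref{wide} give both $z_h\le(\tau^*+o(1))d^\omega$ and $z_h=O(x^{-1/2}d^\omega)$.

Choose $\nu_0$ with $e^{-c\nu_0}<(1-e^{-c})/3$. There are three cases.
\begin{itemize}
\item Suppose that $x_0\le0$. Every vertex of $V_{\rm in}$ lies in at least $1-x_0$ links, so $\nu\ge(1-x_0)/(3\eps)$. The sum in (\ref{sumh}) is $O(e^{-\kappa x_0}+d^\omega)$. For small $\eps$, (\ref{sumh}) is at most $\frac12\tau^*d^\omega e^{-\kappa d}$.
\item Suppose that $x_0\ge1$ and $\nu\ge\nu_0$. The same bound holds, by the choice of $\nu_0$.
\item Suppose that $x_0\ge1$ and $\nu<\nu_0$. If $h\ge1$, then $Y$ must contain one of the at most $2\eps\nu_0d$ vertices of $V_{\rm in}$ that lie in a link. Fix a large constant $x_1$. For $x\ge x_1$ we have $z_h=O(x_1^{-1/2}d^\omega)$. For $x<x_1$, Lemma \ref{bounded}(ii) gives $z_h=O_{x_1}(\eps d^\omega)$. Taking $x_1$ large and then $\eps$ small, we can make the terms with $h\ge1$ sum to at most $(c/4)\tau^*d^\omega$. So (\ref{sumh}) is at most $e^{-c/2}\tau^*d^\omega e^{-\kappa d}$.
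\end{itemize}
This proves the lemma. \qed

\medskip

\noindent{\em Proof of Theorem \ref{explicit}}: Fix a small $\eps_1$, and let $G$ be connected and $d$-regular. We bound $\xi(G)$ using (\ref{polymer}). The colorings that lie in no container contribute at most $d^{-3}e^{-\kappa d}$ to $\xi(G)$.

Suppose first that $\omega\ge1$. By Lemma \ref{multi}, the multipartite containers contribute $o(B(d))$ to $\xi(G)$. Choose a maximal family of disjoint sets $Q$ belonging to clique-like containers. It has at most $n/((1-\eps_1)d)$ members. By Lemma \ref{clique}, either $\xi(G)\le(1-c_3/2)B(d)$ or the second alternative of that lemma holds.

Suppose next that $\omega=0$. Choose a maximal family of disjoint sets, each of which is either a cluster or a set $Q$. By (b) and (d), two clusters that share a vertex have the same number of parts, and the same parts up to order and up to $o(d)$ vertices. A cluster cannot meet a set $Q$. For otherwise they would share two vertices in different parts. The neighborhoods of these vertices would differ in $\Omega(d)$ places, and yet both would be within $O(\eps_1d)$ of $Q$.

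So each cluster $C$ in the family, with $t$ parts, accounts for at most $N_t$ of the groups of containers treated in Lemma \ref{multi}. It also satisfies $N_te^{-\kappa d}\le(1+o(1))|C|B(d)$. Similarly, each set $Q$ satisfies $\tau^*e^{-\kappa d}\le|Q|B(d)/(1-\eps_1)$. Now apply Lemmas \ref{multi} and \ref{clique} to the members of the family.

In both cases we find a constant $c_4>0$ such that one of the following holds.
\begin{enumerate}
\item $\xi(G)\le(1-c_4)B(d)$.
\item $\omega=0$, $G$ is a Tur\'an graph with $t\le2^q$ parts, and
$$\xi(G)\le((1-1/t)N_t+o(1))d^{-1}e^{-\kappa d}.$$
\item $n=d+s$ with $s=O(\eps_1d)$, and $\xi(G)\le e^{-\kappa n}Z(G)/n+o(B(d))$.
\end{enumerate}
In the third case $G$ has width $s$. By Lemma \ref{wide}, either the first case also holds or $s$ is bounded. If $s$ is bounded then $G$ is too small to have a multipartite container, and so
\begin{equation}\label{last}
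\xi(G)\le e^{-\kappa n}Z(G)/n+d^{-3}e^{-\kappa d}\le(\tau(s)+o(1))d^{\omega-1}e^{-\kappa d}.
\end{equation}
Hence $\xi_d\le(1+o(1))B(d)$. Moreover, after decreasing $c_4$, every connected $G$ with $\xi(G)>(1-c_4)B(d)$ either is a Tur\'an graph with an optimal number of parts, or has $d+s$ vertices with $s$ optimal. For each $d$ there are only finitely many such graphs.

Now let $D\mid d$. All the optimal Tur\'an graphs exist, and by (\ref{lowt}) and (\ref{lows}) they have excess $(1+o(1))B(d)$. So the supremum is attained. Let $G$ be a connected maximizer with $d+s$ vertices, where $s$ is optimal, and let $T$ be the Tur\'an graph with parts of size $s$. If $\omega=0$ then $s=1$ and $G=K_{d+1}$. If $\omega\ge1$ and $G\not\cong T$, then (\ref{lows}), (\ref{last}) and Lemma \ref{bounded}(iii) give
$$
\xi(T)-\xi(G)=\Omega(d^{\omega-2}e^{-\kappa d})>0,
$$
a contradiction. So every connected maximizer is an optimal Tur\'an graph.

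It remains to show that $\xi_d=\Omega(B(d))$ for all large $d$. If there is a core, use $K_{d+1}$. Otherwise there is a tight $t$-frame. If $t=2$, use $K_{d,d}$. If $t\ge3$, take the least even $s$ with $(t-1)s\ge d$. Delete $O(1)$ perfect matchings from $T_{t,s}$ to make it $d$-regular, which is possible by Dirac's theorem. The frame still gives colorings of weight $\Omega(e^{-\kappa d})$ that are not contained in $A$. \qed

\section{Proof of Theorem \ref{all}}\label{sec-all}

For a complete looped graph $H$, every excess is $0$. For all other $H$ with $m(H)=1$, the result follows from Theorem \ref{explicit}. So let $m=m(H)\ge2$, and put $\theta=\log\max\{\sqrt m,n_0(H)\}$. Counting the colorings onto largest complete bipartite images shows that $K_{d,d}$ or $K_{d+1}$ has excess at least $(\theta-o(1))/d$. We must prove the matching upper bound, and we may assume that $\xi(G)\ge0$.

Call $X\subseteq V(H)$ {\em dominant} if $|X||X^*|=\eta$. There are $m$ dominant sets. They satisfy $X^{**}=X$, and $n_0(H)$ of them satisfy $X^*=X$. Let $f$ be a uniformly random $H$-coloring of $G$. Put $\Theta_v=X$ if $f(N(v))=X$ is dominant and each color of $X$ appears at least $d/2q$ times on $N(v)$. Otherwise put $\Theta_v=\bot$. We write $\Ent$ for entropy.

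\begin{lemma}\label{entropy}
There is $c>0$ such that, for large $d$ and every function $Y$ of $f$,
$$
n\,\xi(G)\le\Ent(Y)+\frac1d\sum_v\Ent(\Theta_v\mid Y)-c\sum_v\Pr(\Theta_v=\bot)+O(n/d^2).
$$
\end{lemma}

\pf Order the vertices. Let $P=P(v)$ be the set of earlier neighbors of $v$, and let $p=|P|$. As in \cite{MT}, expand $\Ent(f\mid Y)$ by the chain rule, and pass a $1/d$ share of the term for each vertex to each of its later neighbors. This gives
$$
\Ent(f\mid Y)\le\frac1d\sum_v\Big(\Ent(\Theta_v\mid Y)+\Ent(f_P\mid\Theta_v)+p\,\E\log|f(P)^*|\Big).
$$
Now average over a uniformly random order, so that $p$ is uniform on $\{0,\dots,d\}$. We bound the last two terms in the bracket, conditionally on $\Theta_v$.

If $\Theta_v=X\ne\bot$, then $f(P)=X$ except with probability $qe^{-p/2q}$. So the two terms sum to at most $p\log\eta+O(pe^{-p/2q})$. The error has average $O(1/d)$.

Suppose that $\Theta_v=\bot$. Call a map $\sigma:P\to V(H)$ {\em atypical} if its image is not dominant, or if some color in its image is used fewer than $2p/3q$ times. The sum of $|\sigma(P)^*|^p$ is $O(\eta^p)$ over all $\sigma$, and $O(\eta^pe^{-\Omega(p)})$ over atypical $\sigma$. By Jensen's inequality, the two terms sum to at most
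$$
p\log\eta+O(1)-\Omega(p)\Pr(f_P\mbox{ is atypical}\mid\Theta_v=\bot).
$$
For each $f$, with probability $\Omega(1)$ over the order, we have both $p\ge3d/4$ and $f(P)=f(N(v))$. In that event $f_P$ is atypical. So on average the two terms sum to at most $p\log\eta-\Omega(d)$. Since $\sum_vp(v)=nd/2$, the lemma follows. \qed

\medskip

Taking $Y$ constant shows that $\sum_v\Pr(\Theta_v=\bot)=O(n/d)$. Call an edge $uv$ {\em consistent} if $\Theta_u,\Theta_v\ne\bot$ and $\Theta_u^*=\Theta_v$. We claim that
\begin{equation}\label{consistent}
\sum_{uv\in E(G)}\Pr(uv\mbox{ is not consistent})=O(n).
\end{equation}

Suppose that $\Theta_u,\Theta_v\neq\bot$ and $\Theta_u^*\not\subseteq\Theta_v$. Resample $f(u)$ given the other colors. With probability at least $1/q$ the new color appears only once on $N(v)$, and then $\Theta_v$ becomes $\bot$. So the supposed event has probability at most $q\Pr(\Theta_v=\bot)$. Hence the expected number of edges $uv$ at which it occurs, or at which $\Theta_u$ or $\Theta_v$ is $\bot$, is $O(n)$.

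On every other edge, $|\Theta_u^*||\Theta_v^*|\le\eta$, with equality only if the edge is consistent. Put $\bot^*=V(H)$. The chain rule in a random order gives
$$
\frac n2\log\eta\le\Ent(f)\le\sum_v\E\log|f(P(v))^*|\le\frac1d\sum_{uv\in E(G)}\E\log\big(|\Theta_u^*||\Theta_v^*|\big)+O(n/d).
$$
This proves (\ref{consistent}).

Fix a large constant $K$ and a small constant $\eps$. Give the vertices independent uniform times in $[0,1]$, let $T$ be the set of vertices with time at most $K/d$, and let $Y=(\Theta_v)_{v\in T}$. We apply Lemma \ref{entropy} for each choice of times, and then average.

A vertex has a neighbor in $T$ except with probability at most $e^{-K}$. So (\ref{consistent}) and Fano's inequality give
$$
\sum_v\Ent(\Theta_v\mid Y)\le(O(e^{-K})+o(1))n .
$$

To bound $\Ent(Y)$, reveal the variables $\Theta_v$ in order of time. For $w\neq v$, put $\alpha(v,w)=1$ if $w\in N(v)$, and $\alpha(v,w)=|N(v)\cap N(w)|/d$ otherwise. Independently mark $w$ for $v$ with probability $\alpha(v,w)$. Let $\rho_v$ be the fraction of the $d^2$ walks of length two from $v$ that end in $N(v)$. Then
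$$
M_v:=\sum_{w\ne v}\alpha(v,w)=(2-\rho_v)d-1,\qquad\mbox{and also}\qquad M_v\ge d .
$$

If an earlier vertex $w$ is marked for $v$, predict $\Theta_v$ to be $\Theta_w^*$ when $w\in N(v)$, and to be $\Theta_w$ otherwise. Apply (\ref{consistent}) to single edges and to walks of length two. It shows that the probability of making a wrong prediction, averaged over $v$, is $O(K/d)$. By Fano's inequality, the vertices of $T$ that have an earlier marked vertex contribute $o(n/d)$ to $\Ent(Y)$.

A vertex $v$ with time $s$ has no earlier marked vertex with probability at most $e^{-sM_v}$. Integrating over $s$, we obtain on average
$$
\Ent(Y)\le\sum_v\frac{\Ent(\Theta_v)}{M_v}+o(n/d).
$$
Up to a total error of $o(n)$, we have $\Ent(\Theta_v)\le\log m$ for all $v$. For the vertices with $\rho_v\ge\eps$ we can do better. Three consistent edges that form a triangle at $v$ force $\Theta_v^*=\Theta_v$, and each edge lies in at most $d$ triangles. So by (\ref{consistent}) these vertices satisfy $\Ent(\Theta_v)\le\log\max\{n_0(H),1\}$, again up to a total error of $o(n)$.

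Use $M_v\ge(2-\eps)d-1$ when $\rho_v<\eps$, and $M_v\ge d$ otherwise. This gives $\Ent(Y)\le(\theta+O(\eps)+o(1))n/d$. Lemma \ref{entropy} now yields
$$
\xi(G)\le\frac{\theta+O(\eps+e^{-K})+o(1)}{d}.
$$
Since $\eps$ and $K$ were arbitrary, Theorem \ref{all} follows. \qed

\end{document}
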